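\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\sc Definition}
\newtheorem{rem}[thm]{\sc Remark}

\title{The ring structure of Floer homology on the time-energy extended phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that Rabinowitz Floer homology and the Floer homology of the extended phase space are isomorphic as unital rings. The ordinary pair-of-pants product on the extended phase space vanishes, and the ring structure is given by a secondary product.

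\tableofcontents
\end{abstract}

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

Let $(M,\omega=d\lambda)$ be an exact symplectic manifold of dimension $2n$ which is convex at infinity, and let $H$ be a smooth function on $M$ which equals a positive constant outside a compact set. We assume that $\Sigma:=H^{-1}(0)$ is non-empty and that $\lambda(X_H)>0$ on $\Sigma$, so that $\Sigma$ is a regular level of restricted contact type. All homology groups have coefficients in $\Z_2$. Statements about degrees refer to the case in which the complex line bundle $\det TM$ has been trivialised; in general our results hold for the ungraded groups.

The Rabinowitz Floer homology $RFH(\Sigma,M)$ of Cieliebak and Frauenfelder \cite{cf09} is built from the functional
\[
(x,\tau)\mapsto \int_{\T}x^*\lambda-\tau\int_{\T}H(x)\,dt,\qquad x:\T=\R/\Z\to M,\quad \tau\in\R,
\]
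whose gradient equation is non-local. Abbondandolo and Merry \cite{am18} replaced this equation by the ordinary Floer equation of the Hamiltonian
\[
\tilde H(x,\tau,\sigma)=\tau H(x)\qquad\mbox{on}\qquad \tilde M:=M\times T^*\R=M\times\R\times\R^*.
\]
Assume, as they do, that the Reeb flow on $\Sigma$ is Morse-Bott. Counting Floer cylinders with cascades modulo translations in $\sigma$, they define a complex $F(\tilde H,f)$, where $f$ is a Morse function on the space of periodic orbits. Their main theorem is an isomorphism $\Phi$ from the Rabinowitz Floer complex onto $F(\tilde H,f)$. In particular, the homology $FH(\tilde H)$ of this complex is isomorphic to $RFH(\Sigma,M)$ as a vector space.

One of their reasons for passing to $\tilde M$ was to obtain a product. In the introduction of \cite{am18} they suggest that the pair-of-pants product of $\tilde H$, which has degree $-(n+1)$, might vanish, and that there should be a unital product of degree $-n$ which restricts to the intersection product of $\Sigma$.

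A product on Rabinowitz Floer homology was later found in a different model. By a theorem of Cieliebak, Frauenfelder and Oancea \cite{cfo10}, $RFH(\Sigma,M)$ is isomorphic to the symplectic homology $SH(\Sigma)$, which is defined by V-shaped Hamiltonians on $M$. Cieliebak and Oancea \cite{co18} showed that the pair-of-pants product makes $SH(\Sigma)$ a commutative ring with unit, and this is what is now called the Rabinowitz Floer ring. For unit cotangent bundles it combines the Chas-Sullivan and the Goresky-Hingston products, see \cite{cho20}.

In this paper we confirm the expectations of Abbondandolo and Merry, and we identify the resulting ring with that of Cieliebak and Oancea. They had in mind a product defined by varying the conformal structure of the pair of pants. We keep the surface fixed and vary the Hamiltonian term. Let $\beta_1$ and $\beta_2$ be closed one-forms on the pair of pants, where $\beta_j$ equals $dt$ on the $j$-th input and on the output and vanishes on the other input. We consider the Floer equations of the Hamiltonian-valued one-forms
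\begin{equation}
\label{family}
(\tau+\rho)H\,\beta_1+(\tau-\rho)H\,\beta_2,\qquad \rho\in\R.
\end{equation}
On each end, an affine symplectomorphism of $T^*\R$ transforms (\ref{family}) into $\tilde H\,dt$. The equation with $\rho=0$ is the one which defines the ordinary pair-of-pants product.

\begin{mainthm}
\label{main1}
The ordinary pair-of-pants product on $F(\tilde H,f)$ is chain homotopic to zero. The count of solutions of the whole family (\ref{family}), modulo translations in $\sigma$, is a chain map, and it induces a product
\[
*:FH_j(\tilde H)\otimes FH_k(\tilde H)\to FH_{j+k-n}(\tilde H).
\]
\end{mainthm}

Both assertions come from an a priori bound on $\rho$. Each of the half-lines $\rho\ge0$ and $\rho\le0$ gives a null-homotopy of the ordinary product, and $*$ is their difference. The same mechanism is used in \cite{cho20}, for Hamiltonians on $M$, to construct a product on Rabinowitz Floer cohomology. Here is our main result.

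\begin{mainthm}
\label{main2}
There is a degree preserving isomorphism of rings
\[
\Psi:SH(\Sigma)\to\bigl(FH(\tilde H),*\bigr).
\]
In particular, $*$ is associative and commutative and has a unit. The map $\Psi$ is the limit of isomorphisms $SH^I(\Sigma)\to FH^I(\tilde H)$, which are defined for all bounded action intervals $I=[a,b)$ and intertwine the filtered products.
\end{mainthm}

The proof places $\tilde H$ in the ordered family of Hamiltonians
\[
\theta\tau H+\mu H^2-\frac{\epsilon}{2}\tau^2
\]
(with one more term at infinity). When $\theta=0$ and $\epsilon>0$ the equations decouple, the parameter $\rho$ is forced to vanish, and $*$ becomes the pair-of-pants product of $\mu H^2$ in $M$. These decoupled Hamiltonians turn out to be cofinal among all those with $\epsilon>0$. Therefore $\Psi$ can be built from monotone continuation maps and their inverses, which respect the product. The idea of adding a function of the Lagrange multiplier to the Rabinowitz functional comes from \cite{cfo10}, although we do not use the results of that paper. Our estimates extend those of \cite{cf09,am18}.

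In a small action interval around zero, $F(\tilde H,f)$ and the Rabinowitz Floer complex both reduce to the Morse complex of $f|_\Sigma$, and $\Phi$ is the identity.

\begin{mainthm}
\label{main3}
If $e>0$ is small, then the product
\[
*:FH^{[-2e,e)}(\tilde H)\otimes FH^{[-2e,e)}(\tilde H)\to FH^{[-e,2e)}(\tilde H)
\]
is the intersection product on the Morse homology $H_{*+n-1}(\Sigma)$ of $f|_\Sigma$.
\end{mainthm}

The Morse-Bott assumption on the Reeb flow is needed only to have the complex $F(\tilde H,f)$. With the definition of $FH(\tilde H)$ in Section \ref{filtered}, all the statements about homology hold without it.

\paragraph{Outlook.} The composition $\Phi_*^{-1}\circ\Psi$ is an isomorphism from $SH(\Sigma)$ to $RFH(\Sigma,M)$, so we obtain another proof of the isomorphism theorem of \cite{cfo10}. We do not prove that this map coincides with the one constructed there. The map $\Psi$ also preserves the BV operator (Remark \ref{bv}). We do not treat the coproduct of \cite{cho20}.

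\numberwithin{equation}{section}

\section{Products on the extended phase space}

\subsection{A family of Hamiltonians}
\label{hamsec}

We write the end of $(M,\omega)$ as $(\Sigma_\infty\times[1,+\infty),d(r\alpha_\infty))$ and set $M_R:=M\setminus\{r>R\}$. We may assume that $dH$ is supported in the interior of $M_1$. Our signs are those of \cite{am18}: $\imath_{X_H}\omega=-dH$, $\tilde\lambda=\lambda-\sigma\,d\tau$ and $\tilde\omega=d\tilde\lambda$. All our Hamiltonians $G$ on $\tilde M$ are independent of $\sigma$, so $\R^*$ acts on every space of solutions by translation. The action functional and the vector field of $G$ are
\[
\A_G(\tilde x)=\int_\T\tilde x^*\tilde\lambda-\int_\T G(t,\tilde x)\,dt,\qquad X_G=X_{G(t,\cdot,\tau)}+\partial_\tau G\,\partial_\sigma .
\]
We use almost complex structures of the form
\[
J(x,\tau)\times\widehat J_c,\qquad \widehat J_c(\tau,\sigma):=(c\sigma,-\tau/c),\quad c>0.
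\]
Here $\omega(J\cdot,\cdot)$ is a Riemannian metric, $J$ is bounded uniformly in $\tau$, and outside $M_5$ it equals a fixed structure $J_\infty$ with $dr\circ J_\infty=r\alpha_\infty$. The Floer equation of $G$ and $J_t\times\widehat J_1$ for $\tilde u=(u,\eta,\zeta):\R\times\T\to\tilde M$ is
\begin{equation}
\label{floer}
\begin{split}
\partial_su+J_t(u,\eta)\bigl(\partial_tu-X_{G(t,\cdot,\eta)}(u)\bigr)&=0,\\
\partial_s\eta+\partial_t\zeta-\partial_\tau G(t,u,\eta)&=0,\\
\partial_s\zeta-\partial_t\eta&=0.
\end{split}
\end{equation}
The action decreases along solutions, so inputs are at $s=-\infty$. We write $\hat\tau$ and $\hat\eta(s)$ for the averages of $\tau$ and $\eta(s,\cdot)$ over $\T$.

Fix a smooth function $\ell$ on $M$ which vanishes on $M_2$, is a non-decreasing function of $r$ on the end, and equals $r$ outside $M_4$. Let $N$ be the set of $\nu>0$ such that no number $2^j\nu$, $j\ge0$, is the period of a closed Reeb orbit of $\alpha_\infty$. This set has full measure. We denote by $\G$ the set of Hamiltonians
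\begin{equation}
\label{G}
G=\theta\tau H+\mu H^2+\nu\ell-\frac{\epsilon}{2}\tau^2
\end{equation}
with $\mu\ge0$ and
\[
\mbox{either}\quad \epsilon>0,\ \theta\in\{0,1\},\ \nu\in N,\qquad\mbox{or}\quad\epsilon=0,\ \theta=1,\ \nu\ge0 .
\]
It contains $\tilde H$ and is ordered by pointwise inequality. Notice that the functions $\tau$, $H$ and $\ell$ Poisson commute.

Along a one-periodic orbit of $G$, the functions $\tau$ and $H$ are constant and $\theta H=\epsilon\tau$. If $\epsilon=0$, the orbits and their actions are those of $\tilde H$. If $\epsilon>0$, the orbits modulo $\R^*$ correspond to those of $(\mu+\theta/(2\epsilon))H^2+\nu\ell$ on $M$, with the same actions. In both cases the \emph{spectrum} of $G$, that is the set of these actions, is closed and nowhere dense.

A \emph{regular pair} $(p,J)$ for $G$ consists of a $C^1$-small smooth function $p(t,x)$ supported in $\T\times M_5$ and of a loop $J_t(x,\tau)$, with two properties. The kernel of the Hessian of $\A_{G+p}$ at every critical point is spanned by $\partial_\sigma$, and the spaces of Floer cylinders of $G+p$ are cut out transversally. An $\R^*$-orbit of critical points is then called a \emph{generator}. Its degree $|\cdot|$ is recalled in Section \ref{index}. The following result is proved in Section \ref{generic}.

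\begin{prop}
\label{regular}
For $G\in\G$, a generic pair $(p,J)$ with $p$ small is regular. If $\epsilon=0$, this is also true among pairs with $p=0$ and $J=J_\infty$ outside $M_1$.
\end{prop}

If $G=\tilde H$ and the Reeb flow is Morse-Bott, we also allow $p=0$. In this case the generators are the critical points of $f$, and all counts are made with cascades, as in \cite{am18,fra04}.

\subsection{The Floer equation on cylinders and on pairs of pants}
\label{equation}

Let $S$ be a cylinder or a pair of pants. A \emph{Floer datum} consists of a one-form $K$ on $S$ with values in the functions of $(x,\tau)$, and of almost complex structures $J_z\times\widehat J_{c(z)}$, $z\in S$. Its Floer equation is $(d\tilde u-X_K)^{0,1}=0$. If $K=K_1\,ds+K_2\,dt$ in conformal coordinates, the energy and the curvature are
\[
\E(\tilde u)=\frac12\int_S|d\tilde u-X_K|^2,\qquad R_K=\bigl(\partial_sK_2-\partial_tK_1+\tilde\omega(X_{K_1},X_{K_2})\bigr)\,ds\wedge dt.
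\]
By Stokes' theorem, solutions satisfy
\begin{equation}
\label{energy}
\E(\tilde u)+\int_SR_K(\tilde u)=\mbox{(total action of the inputs)}-\mbox{(action of the output)},
\end{equation}
and the same identity holds on the pieces obtained by cutting $S$ along circles. Since $X_K$ has no $\tau$-component, we have
\begin{equation}
\label{deta}
\|d\eta\|_{L^2(S)}^2\le2\,(\sup c)\,\E(\tilde u).
\end{equation}

Given $G^-\le G^+$ in $\G$, the model form on the cylinder is
\[
K=\bigl((1-\chi(s))G^-+\chi(s)G^+\bigr)\,dt,
\]
where $\chi$ increases from $0$ to $1$ on an interval of length one. Its curvature is non-negative. On the cylinder we always take $c=1$.

The pair of pants has two negative ends $Z_1,Z_2\cong(-\infty,0]\times\T$ and a positive end $Z_0\cong[0,+\infty)\times\T$. We call the rest of the surface its \emph{core}. Let $\beta_1,\beta_2$ be as in the Introduction. The maps
\[
T_\rho(x,\tau,\sigma):=(x,\tau+\rho,\sigma),\qquad D(x,\tau,\sigma):=(x,2\tau,\sigma/2)
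\]
preserve $\tilde\lambda$. For $G\in\G$ we set $G^\sharp:=2\,G\circ D^{-1}$. This is the element of $\G$ with parameters $(\theta,2\mu,2\nu,\epsilon/2)$; in particular $\tilde H^\sharp=\tilde H$. The model forms on the pair of pants are
\begin{equation}
\label{Krho}
K_\rho=(G\circ T_\rho)\,\beta_1+(G\circ T_{-\rho})\,\beta_2,\qquad\rho\in\R.
\end{equation}
Their curvature vanishes, because the $\beta_j$ are closed and their coefficients Poisson commute. On $Z_1$, $Z_2$ and $Z_0$ they are equal to
\begin{equation}
\label{ends}
(G\circ T_\rho)\,dt,\qquad(G\circ T_{-\rho})\,dt,\qquad(G^\sharp\circ D-\epsilon\rho^2)\,dt .
\end{equation}

A model form is turned into a Floer datum as follows. On each end we choose a regular pair $(p,J)$ and add the term $p\,dt$, cut off over an interval of length one. Far out on the end the almost complex structure is $J_t\times\widehat J_1$. For the pair of pants it is pulled back by $T_\rho$, $T_{-\rho}$ or $D$, respectively; the last case gives $c=1/4$. After these changes of variables, the equation near each puncture is (\ref{floer}) and does not depend on $\rho$. Asymptotic conditions always refer to the new variables. For a solution on the pair of pants with limits $\tilde x_1,\tilde x_2,\tilde x_0$, identity (\ref{energy}) becomes
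\begin{equation}
\label{energy2}
\E(\tilde u)+\int_SR_K(\tilde u)+\epsilon\rho^2=\A(\tilde x_1)+\A(\tilde x_2)-\A(\tilde x_0).
\end{equation}
Finally, we add to $K$ a form $P$ which is supported over finitely many discs in $S$ and vanishes for $x\notin M_6$. We require $P$, its first derivatives, and its Poisson brackets with the other terms of $K$ to be small, uniformly in $(x,\tau,\rho)$.

\begin{defn}
\label{admissible}
A family of Floer data is \emph{admissible with error $\kappa$} if the following conditions hold (on the cylinder we set $\rho=0$).
\begin{enumerate}[(i)]
\item Each surface is the union of a bounded number of compact pieces and of cylinders, the latter being ends or necks in the ends. The compact pieces, with the functions $c$ on them, vary in a compact family. On each cylinder the datum has the form prescribed above near the corresponding puncture, for one of finitely many triples $(G,p,J)$.
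\item There is a uniform bound $|\partial_\tau K|\le C(1+|\tau|+|\rho|)$.
\item For $x\notin M_6$, the form $K$ is the sum of $r\beta$ and of a term independent of $x$, where $\beta$ is a one-form on $S$ with $d\beta\ge0$.
\item $-R_K$ is bounded from above by a non-negative two-form on $S$ whose integral is at most $\kappa$.
\end{enumerate}
\end{defn}

The data defined above are admissible, and their error tends to zero with $p$ and $P$. The same is true of the families obtained by gluing such data along necks of varying length. The next two results are proved in Sections \ref{proofestimate} and \ref{generic}.

\begin{prop}
\label{estimate}
Given an admissible family and $A>0$, there is a number $C$ such that every solution whose limits have actions in $[-A,A]$ satisfies
\[
u(S)\subset M_6,\qquad\|\eta\|_{L^\infty(S)}\le C,\qquad|\rho|\le C.
\]
\end{prop}

\begin{prop}
\label{dimension}
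For generic $P$, the spaces of solutions of these equations, and of families of them, are cut out transversally. For the pair of pants with a given value of $\rho$, the quotient by $\R^*$ has dimension
\[
|\tilde x_1|+|\tilde x_2|-|\tilde x_0|-(n+1).
\]
\end{prop}

By Proposition \ref{estimate}, solutions with bounded asymptotic actions project to a compact subset of $\tilde M/\Z$, where $\Z\subset\R^*$. This manifold is exact, with primitive $\lambda+\tau\,d\sigma$, and the relevant manifolds of periodic orbits in it are compact and Morse-Bott. The usual compactness and gluing theorems therefore apply \cite{sch95,fra04}. The matching condition in $\sigma$ at a breaking orbit fixes the relative translation of the two pieces, so the boundary of a quotient by $\R^*$ is made of products of such quotients. From now on, solutions are counted modulo $\R^*$.

\subsection{Filtered Floer homology}
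\label{filtered}

Let $G\in\G$, and let $I=[a,b)$ be a bounded interval whose endpoints are not in the spectrum of $G$. For a regular pair, there are finitely many generators with action in $I$, since $\tau$ is bounded on them by Section \ref{almost}. They span a complex $F^I(G)$. By the same bound, the actions of the generators stay away from $a$ and $b$ as $p\to0$. Continuation maps and chain homotopies with small error thus respect the levels $a$ and $b$. It follows in the usual way that, for $p$ small, the homology $FH^I(G)$ is independent of the regular pair. Since monotone homotopies form a convex set, we also get functorial continuation maps
\[
FH^I(G^-)\to FH^I(G^+),\qquad G^-\le G^+ .
\]
For arbitrary real numbers $a<b$ we set
\begin{equation}
\label{left}
FH^{[a,b)}(G):=\varinjlim FH^{[a',b')}(G),
\end{equation}
where $a'<a$ and $b'<b$ lie outside the spectrum and increase to $a$ and $b$. We also set
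\begin{equation}
\label{total}
FH(\tilde H):=\varinjlim_{b\to+\infty}\ \varprojlim_{a\to-\infty}FH^{[a,b)}(\tilde H).
\end{equation}
In the Morse-Bott case this is the group defined in \cite{am18}. Indeed, $F(\tilde H,f)$ is the corresponding double limit of its truncations. These are finite dimensional, so homology commutes with both limits.

\subsection{The two products}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $G=\tilde H$, $p=0$ and a generic $P$. Let $m_0$, $m_+$ and $m$ be the bilinear maps which count the isolated solutions on the pair of pants with $\rho=0$, with $\rho\in[0,+\infty)$ and with $\rho\in\R$, respectively. These counts are finite by Proposition \ref{estimate}. By Proposition \ref{dimension}, $m_0$ has degree $-(n+1)$ and the other two maps have degree $-n$.

Chains in $F(\tilde H,f)$ may be infinite, but their action is bounded from above, say by $b$. By (\ref{energy2}), only inputs of action at least $\A(\tilde x_0)-b-\kappa$ contribute to a given output $\tilde x_0$. Hence the three maps are defined on the whole complex.

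The map $m_0$ is the ordinary pair-of-pants product, with values in the complex of $2\tilde H$, followed by the identification $D$. By Proposition \ref{estimate}, a one-dimensional space of solutions has no ends on which $\rho$ is unbounded. Over $\R$, its ends are therefore broken solutions, and $m$ is a chain map. Over $[0,+\infty)$ there are in addition the boundary points with $\rho=0$, so
\[
m_0=\partial\, m_++m_+(\partial\otimes1+1\otimes\partial).\qedhere
\]
\end{proof}

For $I_1=[a_1,b_1)$ and $I_2=[a_2,b_2)$ we set
\[
I_1*I_2:=\bigl[\max\{a_1+b_2,a_2+b_1\},\,b_1+b_2\bigr).
\]
Let $G\in\G$, and assume first that all endpoints avoid the relevant spectra. By (\ref{energy2}), the count over $\rho\in\R$ defines a chain map $F^{I_1}(G)\otimes F^{I_2}(G)\to F^I(G^\sharp)$ whenever the endpoints of $I$ exceed those of $I_1*I_2$ by more than the error. Homotopies of the auxiliary data show that the induced map does not depend on them. Since the error is arbitrarily small, (\ref{left}) gives products
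\begin{equation}
\label{product}
*:FH^{I_1}(G)\otimes FH^{I_2}(G)\to FH^{I_1*I_2}(G^\sharp)
\end{equation}
for all $I_1$ and $I_2$. For $G=\tilde H$ they define a product on (\ref{total}), which in the Morse-Bott case is the one induced by $m$. The null-homotopy of $m_0$ is available in the filtered setting as well.

\begin{prop}
\label{natural}
The products (\ref{product}) commute with the continuation maps.
\end{prop}

\begin{proof}
Let $G^-\le G^+$. For $v\in[0,1]$ choose a function $\chi_v:S\to[0,1]$, depending smoothly on $v$, which equals $v$ on the core. On each end it is a non-decreasing function of $s$, and for $|s|\ge1$ it equals $0$ on $Z_1\cup Z_2$ and $1$ on $Z_0$. Replace $G$ in (\ref{Krho}) by $(1-\chi_v)G^-+\chi_vG^+$. The curvature becomes
\[
\bigl((G^+-G^-)\circ T_\rho\bigr)\,d\chi_v\wedge\beta_1+\bigl((G^+-G^-)\circ T_{-\rho}\bigr)\,d\chi_v\wedge\beta_2\ge0 .
\]
Condition (iii) of Definition \ref{admissible} holds because $\nu^-\le\nu^+$. For $v=1$ we stretch necks between the core and the places where $\chi_v$ varies, and obtain continuation of both inputs followed by the product of $G^+$. For $v=0$ we obtain in the same way the product of $G^-$ followed by continuation from $(G^-)^\sharp$ to $(G^+)^\sharp$. After perturbation the whole family is admissible with arbitrarily small error, and it provides the required chain homotopy.
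\end{proof}

\section{The ring isomorphism with Rabinowitz Floer homology}

\subsection{The Rabinowitz Floer ring}

Let $HF^I(F)$ denote the filtered Floer homology of a Hamiltonian $F$ on $M$, with the convention (\ref{left}). The group $SH^I(\Sigma)$ is the direct limit of $HF^I(F)$ over all $F$ which are negative on $\Sigma$ and linear at infinity, with a positive slope which is not a Reeb period. The group $SH(\Sigma)$ is the double limit of these groups as in (\ref{total}). Its product is induced by the pair-of-pants products
\begin{equation}
\label{usual}
HF^{I_1}(F)\otimes HF^{I_2}(F)\to HF^{I_1*I_2}(2F).
\end{equation}
This product has degree $-n$, is associative and commutative, and has a unit \cite[Theorem 10.2]{co18}. In \cite{co18} the ambient manifold is the completion of $\{H\le0\}$. The ring axioms are inherited from the corresponding properties of Hamiltonian Floer homology (see also \cite{rit13}) and hold in $M$ for the same reason.

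The functions $\mu H^2+\nu\ell-e$, with $\nu\in N$ and $e>0$, are cofinal among the above Hamiltonians. By (\ref{left}), taking the limit $e\to0$ amounts to setting $e=0$. Thus
\begin{equation}
\label{SH}
SH^I(\Sigma)=\varinjlim_{\mu,\nu}HF^I(\mu H^2+\nu\ell).
\end{equation}

\subsection{Split Hamiltonians}

We call $G\in\G$ \emph{split} if $\theta=0$, that is, if $G=F-\epsilon\tau^2/2$ with $F=\mu H^2+\nu\ell$ and $\epsilon>0$.

\begin{prop}
\label{split}
For split $G$ there are degree preserving isomorphisms $FH^I(G)\cong HF^I(F)$. They commute with the continuation maps and identify (\ref{product}) with (\ref{usual}).
\end{prop}

\begin{proof}
Choose $p$, $J$ and $P$ independent of $\tau$ and $\rho$, and regular for the Floer theory of $F$ in $M$. Such a $P$ is allowed because $\theta=0$. Each of our equations then splits into the corresponding equation in $M$ and an equation in $T^*\R$. On the pair of pants, the first one is a perturbation of the equation of $F(\beta_1+\beta_2)$. It does not involve $\rho$, and it defines (\ref{usual}). By Lemma \ref{linear} below, the only generator in $T^*\R$ has degree zero, and the second equation has exactly one solution modulo $\R^*$, also when $\rho$ is an unknown. This solution is regular. Hence the data are regular, and projection to $M$ identifies the generators and all the spaces which are counted.
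\end{proof}

\subsection{Two continuation isomorphisms}

\begin{lem}
\label{munu}
For $\mu,\nu\ge0$, the continuation map $FH^I(\tilde H)\to FH^I(\tilde H+\mu H^2+\nu\ell)$ is an isomorphism.
\end{lem}

\begin{proof}
All these Hamiltonians have the same spectrum, and we may assume that the endpoints of $I$ have distance $d>0$ from it. Let $\mu'<\mu''$ satisfy $(\mu''-\mu')\|H\|_\infty^2<d/4$. The decreasing homotopy from $\tilde H+\mu''H^2$ to $\tilde H+\mu'H^2$ is admissible with error less than $d/2$. So are the homotopies from its two concatenations with the increasing homotopy to the constant ones. It therefore induces an inverse of the continuation map. Subdividing $[0,\mu]$, we obtain the case $\nu=0$.

To add the term $\nu\ell$, choose a regular pair with $p=0$ and $J=J_\infty$ outside $M_1$. All periodic orbits lie over $M_1$, because $\sigma'=H>0$ outside. For the Hamiltonians $\tilde H+\mu H^2+p+\nu(s)\ell$ with $\nu'\ge0$, the function $r=r\circ u$ satisfies
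\[
\Delta r-\nu(s)\,r\,\ell''(r)\,\partial_sr=|\partial_su|^2+\nu'(s)\,r\,\ell'(r)\ge0
\]
wherever $r>1$. By the maximum principle, $u$ takes values in $M_1$, where $\ell=0$. So the two complexes coincide and the continuation map is the identity.
\end{proof}

The term $\epsilon\tau^2/2$ is unbounded and creates new periodic orbits, so it cannot be treated in the same way. The following result is proved in Section \ref{prooflimit}.

\begin{prop}
\label{limit}
Fix $\mu\ge0$ and $\nu\in N$, and set $G_\epsilon:=\tilde H+\mu H^2+\nu\ell-\epsilon\tau^2/2$. Then the continuation maps induce an isomorphism
\[
\varinjlim_{\epsilon\searrow0}FH^I(G_\epsilon)\to FH^I(G_0).
\]
\end{prop}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\G_+\subset\G$ be the subset on which $\epsilon>0$. Since
\[
|\tau H|\le\frac{\epsilon}{4}\tau^2+\frac1\epsilon H^2,
\]
the element of $\G_+$ with parameters $(\theta,\mu,\nu,\epsilon)$ lies below the one with parameters $(\theta',\mu+1/\epsilon,\nu,\epsilon/2)$, for both values of $\theta'$. Therefore $\G_+$ and $\G$ are directed. The subsets $\{\theta=0\}$ and $\{\theta=1\}$ of $\G_+$ are both cofinal in $\G_+$, and $\{\epsilon=0\}$ is cofinal in $\G$. Consider the natural maps
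\begin{equation}
\label{zigzag}
\varinjlim_{G\ \mathrm{split}}FH^I(G)\longrightarrow\varinjlim_{G\in\G_+}FH^I(G)\longrightarrow\varinjlim_{G\in\G}FH^I(G)\longleftarrow FH^I(\tilde H).
\end{equation}
The group on the left is $SH^I(\Sigma)$, by (\ref{SH}) and Proposition \ref{split}. The first map is an isomorphism by cofinality. If we compute its target on the subset $\{\theta=1\}$, the second map becomes the direct limit over $\mu$ and $\nu$ of the isomorphisms of Proposition \ref{limit}. The third map is an isomorphism by Lemma \ref{munu} and the cofinality of $\{\epsilon=0\}$. We obtain a degree preserving isomorphism
\[
\Psi^I:SH^I(\Sigma)\to FH^I(\tilde H).
\]

Each of the four sets of Hamiltonians in (\ref{zigzag}), the last one being $\{\tilde H\}$, is preserved by the increasing map $G\mapsto G^\sharp$. By Proposition \ref{natural}, the products (\ref{product}) pass to the four limits and are intertwined by the three maps. By Proposition \ref{split}, the product on the left is that of symplectic homology. Hence
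\[
\Psi^{I_1*I_2}(y_1\cdot y_2)=\Psi^{I_1}(y_1)*\Psi^{I_2}(y_2).
\]
All the maps commute with those induced by increasing the endpoints of the intervals. Taking the limits $a\to-\infty$ and $b\to+\infty$, we obtain the ring isomorphism $\Psi$.
\end{proof}

\begin{rem}
\label{bv}
Rotating the regular pair at the positive end of a cylinder through an angle in $\T$ gives a family of Floer data with small error, because $G$ is autonomous. The rotation does not affect the proof of Proposition \ref{estimate}. This family defines the usual BV operator of degree one on $FH^I(G)$, which commutes with the continuation maps. For split $G$, the proof of Proposition \ref{split} identifies it with the BV operator of $HF^I(F)$. By (\ref{zigzag}), $\Psi$ intertwines the BV operators.
\end{rem}

\section{Uniform estimates}

In this section we prove Propositions \ref{estimate} and \ref{limit}. The starting point is a version of \cite[Proposition 3.2]{cf09} and \cite[Section 3.1]{am18} which is uniform in $\epsilon$.

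\subsection{Almost critical loops}
\label{almost}

Fix $h>0$ so small that $\{|H|\le2h\}$ is compact, hence contained in $M_1$, and that $\lambda(X_H)\ge4h$ on this set. Norms of gradients are $L^2$-norms. The constants below depend on $J$ only through a $C^0$-bound.

\begin{lem}
\label{fundamental}
Fix $\theta=1$, $\mu$ and $\nu$ in (\ref{G}). There are $\delta,C>0$ with the following property. If $\epsilon\in[0,1]$, $\|p\|_{C^1}\le\delta$, and the loop $\tilde x=(x,\tau,\sigma)$ satisfies
\[
\|\nabla\A_{G+p}(\tilde x)\|\le\delta\qquad\mbox{and}\qquad\epsilon|\hat\tau|\le h,
\]
then $|H(x)|\le2h$ on $\T$ and $|\hat\tau|\le C\bigl(|\A_{G+p}(\tilde x)|+1\bigr)$.
\end{lem}

\begin{proof}
Set $y:=x'-(\tau+2\mu H(x))X_H(x)-\nu X_\ell(x)$. The three components of the gradient give
\[
\|y\|_{L^2}=O(\delta),\qquad\|\sigma'-H(x)+\epsilon\tau\|_{L^2}\le\delta,\qquad\|\tau'\|_{L^2}\le\delta.
\]
We have $(H\circ x)'=dH(x)[y]$, and $dH$ has compact support. So the oscillation of $H\circ x$ is $O(\delta)$. By the second inequality, its average differs from $\epsilon\hat\tau$ by at most $\delta$. Thus $H(x)-\epsilon\hat\tau$ and $\tau-\hat\tau$ are uniformly $O(\delta)$, and $\|\sigma'\|_{L^2}=O(\delta)$. For $\delta$ small we get $|H(x)|\le2h$, and in particular $\ell$ vanishes near the loop $x$. Now
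\[
\begin{split}
\A_{G+p}(\tilde x)&=\int_\T\Bigl(\lambda(x')+(\tau-\hat\tau)\sigma'-\tau H(x)-\mu H(x)^2-p(t,x)+\frac\epsilon2\tau^2\Bigr)dt\\
&=\hat\tau\Bigl(\int_\T\bigl(\lambda(X_H)-H\bigr)(x)\,dt+\frac\epsilon2\hat\tau\Bigr)+O(1),
\end{split}
\]
where we used $\int\tau^2=\hat\tau^2+\int(\tau-\hat\tau)^2$. The factor which multiplies $\hat\tau$ is at least $4h-2h-h/2>h$, and the claim follows.
\end{proof}

For any $G\in\G$, averaging the second component of the gradient gives
\begin{equation}
\label{easy}
\epsilon|\hat\tau|\le\|H\|_\infty+\|\nabla\A_{G+p}(\tilde x)\|.
\end{equation}
For fixed $\epsilon>0$, this bounds $\hat\tau$ on almost critical loops with no assumption on the action.

\begin{lem}
\label{variation}
Let $\tilde u$ solve the equation (\ref{floer}) of $G+p$ on a finite or infinite cylinder, with energy at most $E$. Then the set $B:=\{s\mid\|\nabla\A_{G+p}(\tilde u(s))\|>\delta\}$ satisfies
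\[
|B|\le E/\delta^2,\qquad\int_B|\hat\eta'(s)|\,ds\le E/\delta.
\]
\end{lem}

\begin{proof}
The function $g(s):=\|\partial_s\tilde u(s)\|=\|\nabla\A_{G+p}(\tilde u(s))\|$ satisfies $\int g^2\le E$. On $B$ we have $1\le g^2/\delta^2$ and $|\hat\eta'|\le g\le g^2/\delta$.
\end{proof}

\subsection{Proof of the uniform estimate for admissible families}
\label{proofestimate}

\begin{proof}[Proof of Proposition \ref{estimate}]
Write $\beta=b_1\,ds+b_2\,dt$ in conformal coordinates. On $u^{-1}(M\setminus M_6)$ we have
\[
\Delta(r\circ u)=|\partial_su-b_1X_r|^2+(r\circ u)(\partial_sb_2-\partial_tb_1)\ge0 .
\]
The limits of $u$ lie in the interior of $M_5$, so $u(S)\subset M_6$ by the maximum principle.

By (\ref{energy}) and (\ref{energy2}), the energy is at most $E:=3A+\kappa$. A circle $\{s\}\times\T$ in one of the cylinders of Definition \ref{admissible} separates $S$. The energy identities of the two sides show that the action of this circle lies in $[-2A-\kappa,2A+\kappa]$. If the Hamiltonian of this cylinder has $\epsilon=0$, there is no additive constant in (\ref{ends}), and Lemma \ref{fundamental} applies after the change of variables. If it has $\epsilon>0$, we use (\ref{easy}). We find $\delta,T>0$ such that, on every cylinder and in the new variables, $|\hat\eta(s)|\le T$ whenever the gradient at $\tilde u(s)$ has norm at most $\delta$. By Lemma \ref{variation},
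\begin{equation}
\label{long}
|\hat\eta|\le T+E/\delta
\end{equation}
in the new variables, on every cylinder of length at least $E/\delta^2+1$. We add the shorter cylinders to the compact pieces, which still vary in a compact family.

We now return to the original variables. By (\ref{deta}) and the Poincar\'e and trace inequalities, the averages of $\eta$ over a connected compact piece and over its boundary circles differ by uniformly bounded amounts. On the pair of pants, the piece which contains the core has one boundary circle on which $\hat\eta+\rho$ is bounded and one on which $\hat\eta-\rho$ is bounded, by (\ref{long}). Hence $\rho$ is bounded. It follows from (\ref{long}) and (\ref{deta}) that $\eta$ is uniformly bounded in $W^{1,2}$, and hence in $L^4$, on all discs of a fixed small radius.

Write $\partial_\tau K(\tilde u)=g_1\,ds+g_2\,dt$ on such a disc. By condition (ii), $g_1$ and $g_2$ are bounded in $L^4$. The $T^*\R$-component of the Floer equation is
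\[
\partial_s\eta+c\,(\partial_t\zeta-g_2)=0,\qquad\partial_s\zeta-g_1-c^{-1}\partial_t\eta=0 .
\]
Eliminating $\zeta$, we find
\[
\mathrm{div}(c^{-1}\nabla\eta)=\partial_sg_2-\partial_tg_1.
\]
The interior $L^4$-estimate for this equation bounds $\eta$ in $W^{1,4}$, and hence in $L^\infty$, on the disc of half the radius.
\end{proof}

\subsection{Removing the quadratic term}
\label{prooflimit}

\begin{proof}[Proof of Proposition \ref{limit}]
We let $\epsilon$ run through the numbers $2^{-j}$. By (\ref{left}), and since direct limits commute, it is enough to treat intervals $I=[a,b)$ whose endpoints avoid the spectra of $G_0$ and of all these $G_\epsilon$. Set
\[
A:=|a|+|b|+1,\qquad E:=b-a+1,\qquad T:=C(A+1),\qquad V:=E/\delta+2\sqrt{2E},
\]
where $\delta$ and $C$ are given by Lemma \ref{fundamental}. We keep the almost complex structures in a fixed $C^0$-bounded set, so these numbers do not depend on $\epsilon$. We assume that $T+V+1<h/(2\epsilon)$. Once $\epsilon$ is fixed, the perturbations $p$ and $P$, and thus their contribution $\kappa$ to the curvature integral, are taken as small as needed.

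\medskip
\noindent\textbf{Step 1: the complex splits.} Let $0\le\epsilon_1\le\epsilon$. By Lemma \ref{fundamental}, an orbit of $G_{\epsilon_1}+p$ with action in $[-A,A]$ is either \emph{near}, meaning that $|\tau|\le T$, or \emph{far}, meaning that $|\tau|>h/\epsilon$. If $\epsilon_1=0$, it is near.

Consider a solution on the cylinder which, outside at most two intervals of length one, solves (\ref{floer}) for Hamiltonians of this kind. Assume that its energy is at most $E$ and that its action stays in $[-A,A]$. Then
\[
\int_{\{T<|\hat\eta|\le h/\epsilon\}}|\hat\eta'(s)|\,ds\le V .
\]
Indeed, each exceptional interval contributes at most $\sqrt{2E}$ by (\ref{deta}), and the rest contributes at most $E/\delta$ by Lemmata \ref{fundamental} and \ref{variation}. Therefore
\begin{equation}
\label{dichotomy}
\begin{array}{ll}
\sup|\hat\eta|\le T+V&\mbox{if the input is near},\\[2pt]
\inf|\hat\eta|\ge h/\epsilon-V\ge h/(2\epsilon)&\mbox{if the input is far}.
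\end{array}
\end{equation}
In particular, $F^I(G_\epsilon)$ is the direct sum of the subcomplexes $F_\epsilon^{\mathrm{near}}$ and $F_\epsilon^{\mathrm{far}}$ spanned by the two kinds of generators.

\medskip
\noindent\textbf{Step 2: the continuation maps to $G_{\epsilon/2}$ and to $G_0$ vanish on $F^{\mathrm{far}}_\epsilon$.} These maps are defined by $G_{\epsilon(s)}$, where $\epsilon(s)$ decreases by at least $\epsilon/2$. The solutions which they count satisfy the hypotheses of Step 1. If the input is far, then (\ref{energy}) and (\ref{dichotomy}) give
\[
b-a+\kappa\ge-\frac12\int_{\R\times\T}\epsilon'(s)\,\eta^2\,ds\,dt\ge\frac\epsilon4\Bigl(\frac{h}{2\epsilon}\Bigr)^2=\frac{h^2}{16\epsilon},
\]
which is impossible for $\epsilon$ small.

\medskip
\noindent\textbf{Step 3: the continuation map $F^{\mathrm{near}}_\epsilon\to F^I(G_0)$ is a homotopy equivalence.} Let $d\in(0,1)$ be smaller than the distance from $\{a,b\}$ to the spectrum of $G_0$. By the Arzel\`a-Ascoli theorem, orbits of $G_\epsilon+p$ with $|\tau|\le T+V+1$ accumulate, modulo $\R^*$, only at orbits of $G_0$ as $\epsilon$ and $p$ tend to zero. So we may assume that their actions have distance larger than $d$ from $a$ and $b$, and likewise for $G_0+p$.

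Consider Floer data with model form $G_{\epsilon(s)}\,dt$, where $0\le\epsilon(s)\le\epsilon$ and $|\epsilon'(s)|\le2\epsilon$, which depend on $s$ only on two intervals of length one. We do not assume that $\epsilon(s)$ is monotone. Call a solution \emph{confined} if $\sup|\hat\eta|\le T+V+1$. Since $\int_\T\eta^2\,dt\le\hat\eta^2+\int_\T|\partial_t\eta|^2\,dt$, inequality (\ref{deta}) shows that confined solutions satisfy
\[
\int|R_K(\tilde u)|\le2\epsilon\bigl((T+V+1)^2+\E(\tilde u)\bigr)+\kappa .
\]
Suppose that the action of the input exceeds that of the output by at most $b-a$. For $\epsilon$ and $\kappa$ small, this estimate and (\ref{energy}) give first $\E(\tilde u)\le E$ and then $\int|R_K(\tilde u)|<d$. This has two consequences. First, no confined solution goes from below to above one of the levels $a$ and $b$. Second, a confined solution whose limits have actions in $I$ satisfies the hypotheses of Step 1, and so it obeys the better bound $\sup|\hat\eta|\le T+V$.

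Being confined is therefore an open and closed condition on these spaces of solutions, and it is preserved by breaking and gluing. So we may count confined solutions only. An increasing $\epsilon(s)$ gives a chain map $F^I(G_0)\to F^{\mathrm{near}}_\epsilon$. A decreasing one gives the continuation map, because by (\ref{dichotomy}) all its solutions with near input are confined. The two concatenations can be deformed to constant data within the above class, and the confined solutions of these deformations give chain homotopies between the two compositions and the identity.

\medskip
By Steps 2 and 3, for $\epsilon$ small the map $FH^I(G_\epsilon)\to FH^I(G_0)$ is onto, and its kernel is the homology of $F^{\mathrm{far}}_\epsilon$. By Step 2, this kernel is mapped to zero in $FH^I(G_{\epsilon/2})$. The proposition follows.
\end{proof}

\section{Index computations and transversality}

\subsection{Index computations}
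\label{index}

For a Morse-Bott manifold $\Lambda$ of one-periodic orbits, set
\[
i(\Lambda):=\mu_{\mathrm{rs}}(\Lambda)-\tfrac12\dim\Lambda,
\]
where $\mu_{\mathrm{rs}}$ is the Robbin-Salamon index. Signs are as in \cite{am18}, so that $i(\Lambda)$ is the relative Morse index of the action functional. We linearise in exponentially weighted Sobolev spaces, and we let the limits move freely in their manifolds, including the $\sigma$-direction. By the standard index formula (see \cite{sch95}, and \cite[Section 4.1]{am18} for the effect of the weights), a problem with inputs in the manifolds $\Lambda_j$, $j\ge1$, and output in $\Lambda_0$ has index
\begin{equation}
\label{indexformula}
\sum_{j\ge1}\bigl(i(\Lambda_j)+\dim\Lambda_j\bigr)-i(\Lambda_0)+(n+1)\chi(S),
\end{equation}
where $\chi(S)$ is the Euler characteristic. A free parameter $\rho$ adds one. The changes of variables $T_{\pm\rho}$ and $D$ do not affect indices.

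A generator $\Lambda\cong\R^*$ has degree $i(\Lambda)+1$, and a critical point of $f$ on $\Lambda/\R^*$ has degree $i(\Lambda)+1+\mathrm{ind}_f$. This is the grading of \cite{am18}. Subtracting one from (\ref{indexformula}) for the $\R^*$-action gives the dimension stated in Proposition \ref{dimension}.

\subsection{Automatic transversality}

\begin{lem}
\label{linear}
Consider the Hamiltonians $-\epsilon\tau^2/2$, $\epsilon>0$, on $T^*\R$. Their only generator is $\Lambda=\{0\}\times\R^*$, and it has degree zero. Consider also their unperturbed equations on the cylinder, with $\epsilon(s)$ non-increasing, and on the pair of pants, with $\rho$ free. Every solution with limits in $\Lambda$ has $\rho=0$, $\eta=0$ and $\zeta$ constant, and it is regular.
\end{lem}

\begin{proof}
The zero Hamiltonian has $i(T^*\R)=-1$. Adding $\frac\epsilon2\int\tau^2$ to its action functional makes one of the two null directions of the Hessian positive, and the kernel is spanned by $\partial_\sigma$ for all $\epsilon>0$. No eigenvalue enters or leaves the negative half-line, so $i(\Lambda)=-1$ and the degree is zero.

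The action vanishes on $\Lambda$ and the curvature is non-negative. By (\ref{energy}) and (\ref{energy2}), a solution has zero energy and $\rho=0$. So $\eta$ is constant, hence zero, and $\zeta$ is constant. The equation and the asymptotic conditions are linear in $(\eta,\zeta,\rho)$, so the linearised operator has a one-dimensional kernel. By (\ref{indexformula}) with $n=0$, its index is one in all cases. Hence it is onto.
\end{proof}

\begin{lem}
\label{constants}
Let $G=\tilde H$, $p=0$, $P=0$ and $\Lambda=\Sigma\times\{0\}\times\R^*$. The solutions on the pair of pants with $\rho$ free and all limits in $\Lambda$ are the constant maps to $\Lambda$, with $\rho=0$. They are regular.
\end{lem}

\begin{proof}
By (\ref{energy2}) the energy vanishes, so $d\tilde u=X_{K_\rho}$ and $\eta$ is constant. The asymptotic conditions $\eta+\rho=\eta-\rho=0$ give $\eta=\rho=0$. Then $u$ is a constant in $\Sigma$, and $\zeta$ is constant.

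The linearised equation at $(x,0,\sigma)$ is the same problem with $(M,H)$ replaced by $(T_xM,dH(x))$. By the same argument, its kernel is $T_x\Sigma\times\R^*$, which has dimension $2n$. We have $i(\Lambda)=-n$ by \cite[Section 2.2]{am18}, so the index is $n+n+n-(n+1)+1=2n$. Hence the linearised operator is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Choose $e$ so that $0$ is the only point of the spectrum of $\tilde H$ in $[-2e,2e]$. For $P$ small, solutions with all limits in $\Lambda$ have small energy and cannot break. By Lemma \ref{constants}, compactness and the implicit function theorem, their quotient by $\R^*$ is diffeomorphic to $\Sigma$, and its evaluation map to $\Sigma^3$ is homotopic to the diagonal. The coefficient of $x_0$ in the product of $x_1$ and $x_2$ counts the intersections of this map with
\[
W^u_{-\nabla f}(x_1)\times W^u_{-\nabla f}(x_2)\times W^s_{-\nabla f}(x_0).
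\]
This is the Morse-theoretic definition of the intersection product.
\end{proof}

\subsection{Transversality for generic data}
\label{generic}

In each case we show that the universal linearised operator is onto. Genericity then follows from the Sard-Smale theorem, as in \cite{fhs95}.

\begin{proof}[Proof of Proposition \ref{regular}]
The periodic orbits of $G+p$ lie over the interior of the region where $p$ may vary. A vector $(v,\tau_1,\sigma_1)$ in the kernel of the Hessian which annihilates all variations of $p$ has therefore $v=0$. Then $\tau_1$ is constant, $\theta\tau_1X_H(x)=0$ and $\sigma_1'=-\epsilon\tau_1$. If $\epsilon>0$, the last equation gives $\tau_1=0$. If $\epsilon=0$, then $X_H(x)\neq0$ by Lemma \ref{fundamental}, and again $\tau_1=0$. So the vector is a constant multiple of $\partial_\sigma$. Working on the loop space modulo $\R^*$, we get the condition on the Hessian for generic $p$.

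Fix such a $p$, let $\tilde u$ be a non-stationary Floer cylinder, and set $\Omega:=\{\partial_su\neq0\}$. This open set is not empty. Otherwise, both limits of $\tilde u$ would be critical points of the action on one affine space $\{x\}\times C^\infty(\T,T^*\R)$. There the action is a polynomial of degree two, so the limits would have the same action. Following a non-constant path $u(\cdot,t)$ from $s=-\infty$, we see that $u(\Omega)$ meets the interior of the region where $J$ may vary.

Call $(s,t)\in\Omega$ \emph{regular} if the path $(u,\eta)(\cdot,t)$, extended to $[-\infty,+\infty]$, takes the value $(u,\eta)(s,t)$ only at $s$. Regular points are dense in $\Omega$. This is proved for $\tilde H$ in \cite[Section 4.2]{am18}, following \cite{fhs95}, and that proof applies to our Hamiltonians. The equation is used in it only as follows. If $(u,\eta)(s,t)=(u,\eta)(\phi(s,t),t)$ on an open subset of $\Omega$, then the first line of (\ref{floer}) gives
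\[
\bigl((\partial_s\phi-1)+\partial_t\phi\,J\bigr)\,\partial_su(\phi,t)=0 .
\]
Hence $\phi-s$ is locally constant. The other two lines and unique continuation then show that $(u,\eta)$ is periodic in $s$, which is impossible unless $\phi=s$.

Let $(w,\varphi,\xi)$ annihilate the image of the universal operator. Variations of $J$ near the images of regular points show that $w$ vanishes on the part of $\Omega$ which is mapped into the interior of the region where $J$ may vary. On this open set the adjoint equation reduces to
\begin{equation}
\label{adjoint}
\theta\varphi\,dH(u)=0,\qquad\partial_s\varphi-\epsilon\varphi-\partial_t\xi=0,\qquad\partial_t\varphi+\partial_s\xi=0 .
\end{equation}
Set $U:=\{\theta\,dH(u)\neq0\}$, and note that $u(U)$ lies in the interior of $M_1$.

Assume that $U$ is not empty. Then it meets $\Omega$. Indeed, if $\partial_su=0$ on $U$, then differentiating (\ref{floer}) in $s$ shows that $\partial_s\eta=0$ and that $\partial_s\zeta$ is locally constant on $U$. Both $\partial_s\tilde u$ and $\partial_\sigma$ solve the linearised equation, so by unique continuation they are proportional everywhere, and $\Omega$ would be empty. By (\ref{adjoint}), $(w,\varphi,\xi)=(0,0,\xi_0)$ on an open subset of $U\cap\Omega$, for some constant $\xi_0$. The section $(0,0,\xi_0)$ solves the adjoint equation, so this identity holds everywhere by unique continuation. The linearised operator maps $(0,0,\chi(s))$ to $(0,0,\chi'(s))$, where $\chi$ increases from $0$ to $1$. Pairing with this vector gives $\xi_0=0$.

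If $U$ is empty, then $\epsilon>0$, by Lemma \ref{fundamental} applied to the limits. The first component of the adjoint equation is then a homogeneous Cauchy-Riemann equation for $w$ alone, so $w=0$ everywhere. Thus $(\varphi,\xi)$ annihilates the image of the operator of Lemma \ref{linear}, and it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dimension}]
We vary $P$ by forms $e^{-\tau^2-\rho^2}P_0$, where $P_0$ is supported in $M_6\times\R$ and is bounded together with its derivatives. Small variations of this kind satisfy the requirements of Section \ref{equation}.

Every solution maps some point of the discs which carry $P$ into the interior of $M_6$. Otherwise it would solve the equation with $P=0$, and the maximum principle would confine it to $M_5$. Near such a point, the variation of $X_P$ along $\tilde u$ can be any compactly supported one-form with values in $TM\oplus\R\,\partial_\sigma$. Since $\partial_\sigma$ spans $T^*\R$ over $\C$, its $(0,1)$-part is arbitrary. An element of the cokernel of the universal operator therefore vanishes on an open set, and so everywhere.

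This argument does not use variations of the limits. Hence the evaluation maps of the universal space are submersions, which also gives transversality to the spaces of cascades. It applies in the same way to families, relative to regular data on their boundary. The dimension was computed in Section \ref{index}.
\end{proof}

\end{document}
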